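\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{vojta}{Vojta's inequality}
\newtheorem*{thmA}{Theorem \ref{thm:golden}}
\newtheorem*{thmB}{Theorem \ref{thm:four}}
\newtheorem*{thmC}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OK}{\mathcal{O}_K}

\begin{document}

\title{On infinite families of Diophantine $m$-tuples in number rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 11D09; secondary 11J97, 11R04}
\keywords{Diophantine $m$-tuples, Pell equations, gap principle, Vojta's conjecture}

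\begin{abstract}
There is no Diophantine quintuple and no $D(4)$-quintuple in positive integers. We show that in other number rings even finiteness can fail. The ring of integers of $\Q(\sqrt5)$ contains infinitely many Diophantine quintuples. The ring of integers of every number field other than $\Q$ and $\Q(\sqrt{-3})$ contains infinitely many $D(4)$-quintuples. Assuming Vojta's inequality, whose proof was recently announced, we then establish a gap principle for all number fields. If one element of a Diophantine $m$-tuple is large compared with two others and with the discriminant, then $m\leqslant4$ for algebraic integers and $m\leqslant6$ for $S$-integers. Both bounds are best possible.
\end{abstract}
\maketitle

\section{Introduction}

A $D(n)$-$m$-tuple in a ring $R$ consists of $m$ distinct nonzero elements of $R$ such that $ab+n$ is a square in $R$ for any two of them. For $n=1$ we speak of a Diophantine $m$-tuple. In positive integers, Dujella \cite{Duj} showed that there are at most finitely many Diophantine quintuples, and He, Togb\'e and Ziegler \cite{HTZ} showed that there are none. There is no $D(4)$-quintuple either \cite{BTF}. The regularity conjecture goes further and says that every Diophantine quadruple of positive integers is \emph{regular}, that is,
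\[
(a+b-c-d)^2=4(ab+1)(cd+1).
\]
Its first cases are due to Baker and Davenport \cite{BD} for a fixed triple, and to Dujella and Peth\H{o} \cite{DP} for a fixed pair. We refer to He \cite{He} for the recent finiteness of irregular quadruples and for a conditional proof of the conjecture.

Much less is known in other number rings. Ad\v{z}aga \cite{Adz} proved that $m\leqslant42$ in imaginary quadratic rings, by means of a gap principle which bounds the fourth element of a quadruple by a power of the third. Quintuples do occur in real quadratic rings. Dujella, Franu\v{s}i\'c and Petri\v{c}evi\'c \cite{DFP} gave formulas for quintuples in $\Z[\sqrt D]$, in which $D$ changes with the parameter. This leaves open whether the finiteness theorem of \cite{Duj} holds in each individual number ring. Our first two results, which are unconditional, show that it does not.

\begin{thmA}
The ring of integers of $\Q(\sqrt5)$ contains infinitely many Diophantine quintuples.
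\end{thmA}

\begin{thmB}
If $K$ is a number field other than $\Q$ and $\Q(\sqrt{-3})$, then $\OK$ contains infinitely many $D(4)$-quintuples. The ring of integers of $\Q(i,\sqrt2)$ contains infinitely many $D(4)$-sextuples.
\end{thmB}

We then ask which part of the theory over $\Z$ survives in all number rings. Here we use Vojta's conjectural height inequality \cite{Voj}, stated in Section \ref{sec:gap}. A proof of it was announced in December 2026 \cite{OAI}. We have not checked that proof, so we keep the inequality as an explicit hypothesis. By the theorem of Caporaso, Harris and Mazur \cite{CHM}, it implies some bound for $m$ over each number field, but that argument gives no numerical value. We obtain the exact values for tuples that have a large gap.

The idea is as follows. The elements extending a pair $\{a,b\}$ are parametrized by units, through a Pell-type equation. The condition that two of them form a Diophantine pair defines a surface of log general type. Vojta's inequality then forces tuples with a large gap to be specializations of tuples of Laurent polynomials, and these can be classified by expanding a square root at $0$ and at $\infty$. We write $h$ for the absolute logarithmic height and $\Delta_K$ for the discriminant of $K$.

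\begin{thmC}
Assume Vojta's inequality. For all positive integers $\delta$ and $N$ there is a constant $C$ with the following property. Let $[K:\Q]\leqslant\delta$, and let $a,b,c$ be three elements of a Diophantine $m$-tuple in $\OK[1/N]$ such that
\[
h(c)>C\bigl(h(a)+h(b)+\log|\Delta_K|+1\bigr).
\]
Then $m\leqslant6$, and $m\leqslant4$ if $ab$ is an algebraic integer. More precisely:
\begin{enumerate}
\item[(a)] if $m=6$, then $ab=-\frac12$ and $(a+b)^2=-1$;
\item[(b)] if $m=5$, then $4ab\in\bigl\{-3,-2,1,5,\frac{-3\pm\sqrt{-7}}2\bigr\}$;
\item[(c)] if $m=4$, then the quadruple is regular, unless $a+b=0$, $(a+b)^2=-4a^2b^2$, $ab=-\frac94$ or $a^2b^2+ab=1$.
\end{enumerate}
\end{thmC}

In particular, under this hypothesis each Diophantine pair in $\OK$ lies in only finitely many quintuples in $\OK$. Theorem \ref{thm:golden} shows that this fails if the pair is allowed to vary. We do not determine the largest size of a tuple without a large gap.

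Several ideas come from earlier work. The families in Theorem \ref{thm:four} arise when repeated regular extension is periodic. This is a degenerate form of the use of a point of order three by Dujella, Kazalicki, Miki\'c and Szikszai \cite{DKMS} in their construction of rational sextuples. An irregular quadruple of complex polynomials was found by Dujella and Jurasi\'c \cite{DJ}. It contains an element whose square is $-\frac34$, the value of $ab$ behind our $D(4)$-quintuples. Double covers of two-dimensional tori were studied in connection with Vojta's conjecture by Corvaja and Zannier \cite{CZ}.

\section{The Pell-type equation of a pair}\label{sec:pell}

Let $\Omega$ be an algebraically closed field of characteristic zero, and let $a,b\in\Omega$ be distinct and nonzero. Put
\[
A=\frac{a-b}{4ab},\qquad \beta=\frac{a+b}{b-a},\qquad \kappa=\frac1{A^2}=4ab(\beta^2-1).
\]
Thus $\kappa\neq0$ and $\beta^2\neq1$. We also set
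\[
g(z)=1+2\beta z+z^2,\qquad G(u,v)=g(u)g(v)+\kappa uv.
\]

\begin{lemma}\label{lem:unit}
Let $R$ be an integral domain containing $\Omega$. If $c\in R$ and both $ac+1$ and $bc+1$ are squares in $R$, then
\begin{equation}\label{eq:param}
c=A(u+u^{-1}+2\beta),
\end{equation}
where $u$ is the square of a unit of $R$. If $d$ is a second such element, with parameter $v$, then
\begin{equation}\label{eq:G}
G(u,v)=\kappa uv\,(cd+1).
\end{equation}
In particular, $G(u,v)$ is a square in $R$ whenever $cd+1$ is.
\end{lemma}

\begin{proof}
Write $ac+1=x^2$ and $bc+1=y^2$. Then $ay^2-bx^2=a-b$, so the elements $\xi_\pm=(y\sqrt a\pm x\sqrt b)/\sqrt{a-b}$ have product $1$. For $u=\xi_+^2$ we get
\[
u+u^{-1}=\frac{2(ay^2+bx^2)}{a-b}=\frac cA-2\beta.
\]
This is \eqref{eq:param}. It can be written as $c=Ag(u)/u$, which gives \eqref{eq:G}.
\end{proof}

Note that the right-hand side of \eqref{eq:param} equals $-1/a$ at $u=1$ and $-1/b$ at $u=-1$.

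Recall that a smooth variety $X\setminus D$, with $X$ smooth and projective and $D$ a normal crossings divisor, is \emph{of log general type} if $K_X+D$ is big. For a singular variety one passes to a resolution. If a variety has a dominant morphism to a variety of log general type of the same dimension, then it is itself of log general type \cite[Chapter 11]{Iit}.

\begin{lemma}\label{lem:surface}
The surface $w^2=G(u,v)$, $uv\neq0$, is of log general type.
\end{lemma}

\begin{proof}
The equation $G=0$ defines a curve $\Gamma$ of bidegree $(2,2)$ in $\PP^1\times\PP^1$. Since $g$ has two distinct nonzero roots, $\Gamma$ meets each of the four lines $u=0,\infty$ and $v=0,\infty$ transversally, away from their points of intersection.

Where $uv\neq0$, the curve is given by $(u+u^{-1}+2\beta)(v+v^{-1}+2\beta)=-\kappa$, and both factors are nonzero on it. Hence a singular point has $u,v\in\{\pm1\}$. At such a point the Hessian is diagonal and invertible, so the point is a node.

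Consequently the double cover $\pi\colon T\to\PP^1\times\PP^1$ branched along $\Gamma$ is irreducible and has at most ordinary double points. They lie outside the preimage $D$ of the four lines, which is a reduced normal crossings divisor. We have
\[
K_T+D=\pi^*\mathcal O(-1,-1)+\pi^*\mathcal O(2,2)=\pi^*\mathcal O(1,1),
\]
which is ample. The minimal resolution of an ordinary double point is crepant, and the claim follows.
\end{proof}

\section{Gap principle (obtained from Vojta's inequality)}\label{sec:gap}

We use the following statement from \cite{Voj}. Heights and proximity functions $m_S$ are normalized to be absolute. For an algebraic point $P$ on a variety over $k$ we put $d(P)=\log|\Delta_{k(P)}|/[k(P):\Q]$.

\begin{vojta}
Let $X$ be a smooth projective variety over a number field $k$, let $D$ be a simple normal crossings divisor and $H$ a big divisor on $X$, and let $S$ be a finite set of places of $k$ containing the archimedean ones. Let $\varepsilon>0$ and $\delta\geqslant1$. Then
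\[
m_S(D,P)+h_{K_X}(P)\leqslant d(P)+\varepsilon h_H(P)+O(1)
\]
for all points $P$ with $[k(P):k]\leqslant\delta$ outside a proper Zariski closed subset of $X$.
\end{vojta}

We assume it throughout this section, and we fix $\delta$, $N$ and $m\geqslant3$. Consider an ordered Diophantine $m$-tuple $(a,b,c_1,\dots,c_{m-2})$ in $\OK[1/N]$, where $K\subset\Qb$ has degree at most $\delta$. Its elements, together with a choice of the $\binom m2$ square roots, are the coordinates of a point $P$ in an affine space $\mathbb A^M$.

\begin{definition}
A sequence $(P_n)$ of such points, with $K$ allowed to depend on $n$, is \emph{unbalanced} if
\[
\frac{h(c_1)}{h(a)+h(b)+\log|\Delta_K|+1}\longrightarrow\infty.
\]
It is \emph{generic} if its Zariski closure $Y$ over $\Qb$ is irreducible and each proper closed subset of $Y$ contains $P_n$ for only finitely many $n$.
\end{definition}

Every sequence has a generic subsequence: take a minimal closed set that contains $P_n$ for infinitely many $n$.

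Given a generic sequence, we regard $a,b,c_1,\dots,c_{m-2}$ as functions on $Y$. They are distinct and nonzero. Let $X$ be a resolution of the closure of $Y$ in $(\PP^1)^M$ such that the complement $D$ of the preimage of $Y$ is a simple normal crossings divisor. Let $Z$ be the image of the morphism $\pi=(a,b)\colon X\to\PP^1\times\PP^1$, and let $\Omega$ be an algebraic closure of $\Qb(Z)$.

Let $F$ be a component of the generic fibre of $\pi$ over $\Omega$, and put $V=F\setminus D$. By generic smoothness, $F$ is smooth, $D|_F$ has normal crossings and $K_X|_F=K_F$. The dimension of $V$ is the transcendence degree of $\Qb(Y)$ over $\Qb(a,b)$. The functions $a,b,c_1,\dots,c_{m-2}$ form a Diophantine $m$-tuple in the ring of regular functions on $V$, and $a,b\in\Omega$.

\begin{lemma}\label{lem:fibre}
For a generic unbalanced sequence, $V$ has positive dimension and is not of log general type.
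\end{lemma}

\begin{proof}
Let $H$ be the pullback of $\mathcal O(1,\dots,1)$ to $X$, and let $B=\pi^*\mathcal O(1,1)$. Then $H$ is big, and
\[
h_H(P_n)\geqslant h(c_1)-O(1),\qquad h_B(P_n)=h(a)+h(b)+O(1).
\]
Here we discard finitely many terms and view the $P_n$ as points of $X$.

Suppose that the lemma is false. The components of the geometric generic fibre are conjugate. Hence, by Kodaira's lemma, $\ell(K_X+D)-H$ has a nonzero section on the generic fibre for some $\ell\geqslant1$; in dimension zero this is trivial. The direct image of this line bundle on $Z$ is therefore nonzero, and it has a nonzero global section after a sufficiently ample twist. So $\ell(K_X+D)+jB-H$ is linearly equivalent to an effective divisor for some $j$. As the sequence is generic,
\begin{equation}\label{eq:big}
h_H(P_n)\leqslant\ell\,h_{K_X+D}(P_n)+j\,h_B(P_n)+O(1).
\end{equation}

Choose a number field $k$ over which $X$, $D$ and the coordinate functions are defined. Let $S$ consist of its archimedean places and the places dividing $N$. The divisor $D$ is contained in the sum of the polar divisors of the coordinates, and the coordinates of $P_n$ are integral outside $S$. Thus $h_D(P_n)\leqslant m_S(D,P_n)+O(1)$. Moreover $k(P_n)\subseteq kK$, so $[k(P_n):k]\leqslant\delta$ and $d(P_n)\leqslant\log|\Delta_K|+O(1)$. Vojta's inequality with $\varepsilon=1/(2\ell)$ now gives
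\[
\ell\,h_{K_X+D}(P_n)\leqslant\ell\log|\Delta_K|+\tfrac12h_H(P_n)+O(1).
\]
Together with \eqref{eq:big}, this yields $h(c_1)\leqslant2\ell\log|\Delta_K|+2j(h(a)+h(b))+O(1)$. Hence the sequence is not unbalanced, a contradiction.
\end{proof}

\begin{proposition}[Gap principle]\label{prop:gap}
For a generic unbalanced sequence, the ring of regular functions on $V$ is a Laurent polynomial ring $\Omega[t,t^{-1}]$, and $c_1\notin\Omega$.
\end{proposition}

\begin{proof}
If we delete some of $c_2,\dots,c_{m-2}$, the sequence remains generic and unbalanced. Lemma \ref{lem:fibre}, applied to the triples $(a,b,c_1)$, shows that $c_1$ is transcendental over $\Omega$.

Next consider the quadruples $(a,b,c_1,c_j)$. If $c_1$ and $c_j$ were algebraically independent over $\Omega$, the corresponding variety $V$ would be a surface. By Lemma \ref{lem:unit} it would have a dominant morphism to the surface of Lemma \ref{lem:surface}. It would then be of log general type, contrary to Lemma \ref{lem:fibre}.

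So every $c_j$ is algebraic over $\Omega(c_1)$, and the variety $V$ of the whole tuple is a curve. Let it have genus $\gamma$ and $s$ points at infinity. Lemma \ref{lem:fibre} gives $2\gamma-2+s\leqslant0$. The parameter of $c_1$ in \eqref{eq:param} is a nonconstant unit on $V$, so $s\geqslant2$. Therefore $\gamma=0$ and $s=2$.
\end{proof}

\section{Laurent polynomials extending a Diophantine pair}\label{sec:laurent}

The results of this section are unconditional. We keep the notation of Section \ref{sec:pell}. Let $\{a,b,c,d\}$ be a Diophantine quadruple in $\Omega[t,t^{-1}]$ with $a,b\in\Omega$ and $c\notin\Omega$. The parameters $u$ and $v$ of $c$ and $d$ are units, hence monomials in $t$.

We shall use the following observation twice. If $z$ is a nonconstant monomial and $s_0\in\Omega\setminus\{\pm2\}$, then $z+z^{-1}-s_0$ has zeros in $\Omega^\times$, and all of them are simple.

If $d$ were constant, this observation would show that the square $cd+1$ vanishes at $u=1$ or at $u=-1$. That would mean $d=a$ or $d=b$. So $v$ is nonconstant as well. Since \eqref{eq:param} is unchanged by $u\mapsto u^{-1}$, we always choose the parameters to have positive degree.

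\begin{lemma}\label{lem:equal}
Suppose that $u=\lambda v$ with $\lambda\in\Omega$, and put $\tau=\lambda+\lambda^{-1}$. Then $\lambda\neq1$, and one of the following holds:
\begin{enumerate}
\item[(i)] $\tau=4ab+2$, and the quadruple is regular;
\item[(ii)] $\tau=4ab-2$ and $a+b=0$;
\item[(iii)] $\tau=-2$ and $\kappa=-4\beta^2$, that is, $(a+b)^2=-4a^2b^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\lambda\neq1$ because $c\neq d$. Write $\lambda=\nu^2$, $u=\nu z$ and $v=z/\nu$. Put $\mu=\nu+\nu^{-1}$ and $s=z+z^{-1}$, so that $\mu^2=\tau+2$. By \eqref{eq:G},
\[
\kappa(cd+1)=s^2+2\beta\mu s+\mu^2-4+4\beta^2+\kappa.
\]
By the observation above, this quadratic in $s$ either has a double root or equals $s^2-4$.

Its discriminant is $4(\beta^2-1)(\mu^2-4-4ab)$. So in the first case $\mu^2=4(ab+1)$ and $cd+1=A^2(s+\beta\mu)^2$. From $a+b=-4abA\beta$ and $c+d=A(\mu s+4\beta)$ we get $a+b-c-d=-A\mu(s+\beta\mu)$. This gives (i).

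In the second case $\beta\mu=0$ and $\mu^2+4\beta^2+\kappa=0$. If $\beta=0$, then $\kappa=-4ab$ and we obtain (ii). If $\mu=0$, we obtain (iii).
\end{proof}

\begin{lemma}\label{lem:unequal}
If $\deg u>\deg v$, then one of the following holds, with matching signs:
\begin{enumerate}
\item[(iv)] $u=\pm v^2$, $\beta^2\mp4\beta-1=0$, $\kappa=-2-6\beta^2$ and $a^2b^2+ab=1$;
\item[(v)] $u=\pm v^3$, $a+b=0$ and $ab=\mp\frac9{16}$;
\item[(vi)] $u=-v^3$ and $ab=-\frac94$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use only that all zeros of $G(u,v)$ in $\Omega^\times$ have even order. Taking a suitable monomial as the new variable preserves this property. We may therefore assume that $u=\alpha t^k$ and $v=t^l$, where $k>l\geqslant1$ are coprime. Then
\[
G_\alpha(t):=g(\alpha t^k)g(t^l)+\kappa\alpha t^{k+l}=R(t)^2
\]
for a polynomial $R=\sum R_jt^j$ of degree $k+l$ with $R_0=1$. We have $t^{2k+2l}G_\alpha(1/t)=\alpha^2G_{1/\alpha}(t)$. Hence $G_{1/\alpha}$ is the square of a polynomial $R^*=\sum R_j^*t^j$ with $R_0^*=1$, and for some $\epsilon\in\{\pm1\}$,
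\begin{equation}\label{eq:reverse}
R_j=\epsilon\alpha R^*_{k+l-j}\qquad(0\leqslant j\leqslant k+l).
\end{equation}

Write $\sqrt{g(z)}=\sum g_jz^j$ with $g_0=1$ and $g_1=\beta$. The differential equation $gy'=(\beta+z)y$ of this series gives
\begin{equation}\label{eq:rec}
(j+1)g_{j+1}+(2j-1)\beta g_j+(j-2)g_{j-1}=0\qquad(j\geqslant1).
\end{equation}
In particular,
\[
g_2=\frac{1-\beta^2}2\neq0,\qquad g_3=-\beta g_2,\qquad g_4=\frac{5\beta^2-1}4\,g_2.
\]

We first show that $l=1$. Modulo $t^{k+l}$ we have $R\equiv\sum g_jt^{jl}+\alpha\beta t^k$, and the same holds for $R^*$ with $1/\alpha$ in place of $\alpha$. Suppose that $l\geqslant2$. Then $2l\neq k$ and $2l<k+l$, so $R_{2l}=g_2\neq0$. On the other hand $R^*_{k-l}=0$, because $l\nmid k-l$. This contradicts \eqref{eq:reverse}.

So $l=1$ and $k\geqslant2$. Expanding modulo $t^{k+2}$, we find
\[
R_j=g_j\quad(j<k),\qquad R_k=g_k+\alpha\beta,\qquad R_{k+1}=g_{k+1}+\alpha\bigl(\beta^2+\tfrac\kappa2\bigr),
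\]
and likewise for $R^*$. For $j=1,k$ and for $j=0,k+1$, the relations \eqref{eq:reverse} become
\begin{equation}\label{eq:ends}
\alpha g_k=\alpha^{-1}g_k=(\epsilon-1)\beta,\qquad
\alpha g_{k+1}=\alpha^{-1}g_{k+1}=\epsilon-\beta^2-\tfrac\kappa2.
\end{equation}
If $g_k=g_{k+1}=0$, then \eqref{eq:rec}, read backwards, gives $g_2=0$, which is false. Hence $\alpha=\pm1$. The remaining relations in \eqref{eq:reverse} are
\begin{equation}\label{eq:middle}
g_j=\epsilon\alpha\,g_{k+1-j}\qquad(2\leqslant j\leqslant k-1).
\end{equation}

If $k\geqslant5$, we substitute \eqref{eq:middle} into \eqref{eq:rec} with $j=k-2$ and obtain
\[
0=(k-1)g_2+(2k-5)\beta g_3+(k-4)g_4=\tfrac{3k}4(1-\beta^2)g_2,
\]
which is impossible. If $k=4$, then \eqref{eq:middle} gives $g_3=\pm g_2$, so $\beta^2=1$, which is impossible too.

Let $k=3$. Then \eqref{eq:middle} gives $\epsilon=\alpha$, and \eqref{eq:ends} gives $\beta(\beta^2-1)=2(1-\alpha)\beta$ and $\kappa=2(\alpha-\beta^2-\alpha g_4)$. So either $\beta=0$ and $\kappa=\frac94\alpha$, or $\alpha=-1$, $\beta^2=5$ and $\kappa=-36$. Since $\kappa=4ab(\beta^2-1)$, these are the cases (v) and (vi).

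Finally let $k=2$. As $g_2\neq0$, the relations \eqref{eq:ends} give $\epsilon=-1$, $\beta^2-1=4\alpha\beta$ and $\kappa=-2-6\beta^2$. Then $\alpha\beta=2\pm\sqrt5$ and $ab=-(1\pm\sqrt5)/2$. This is (iv).
\end{proof}

\begin{proposition}\label{prop:laurent}
Let $\{a,b,c_1,\dots,c_{m-2}\}$ be a Diophantine $m$-tuple in $\Omega[t,t^{-1}]$ with $a,b\in\Omega$ and $c_1\notin\Omega$. Then $m\leqslant6$, and:
\begin{enumerate}
\item[(a)] if $m=6$, then $ab=-\frac12$ and $(a+b)^2=-1$;
\item[(b)] if $m=5$, then $4ab\in\bigl\{-3,-2,1,5,\frac{-3\pm\sqrt{-7}}2\bigr\}$;
\item[(c)] if $m=4$, then the quadruple is regular, unless $a+b=0$, $(a+b)^2=-4a^2b^2$, $ab=-\frac94$ or $a^2b^2+ab=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (c) follows from the two lemmas. Let $m\geqslant5$, and let $u_1,\dots,u_{m-2}$ be the parameters. They are distinct monomials of positive degree.

We claim that their degrees are equal. Otherwise one of (iv)--(vi) holds. The pair $a,b$ determines which one, together with its sign. So there are fixed $k\in\{2,3\}$ and $\alpha$ such that $u_i=\alpha u_j^k$ whenever $\deg u_i>\deg u_j$. It follows that exactly one parameter has more than the least degree, and that the ratio $\lambda$ of any two others satisfies $\lambda^k=1$.

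If $k=2$, then $\lambda=-1$, and Lemma \ref{lem:equal} gives $ab=-1$ or $\kappa=-4\beta^2$. The first contradicts (iv) directly. The second, together with (iv), gives $\beta^2=-1$, which is incompatible with $\beta^2\mp4\beta-1=0$. If $k=3$, then $\lambda+\lambda^{-1}=-1$, so $ab\in\{-\frac34,\frac14\}$, contrary to (v) and (vi). This proves the claim.

Thus each ratio $u_i/u_j$ is as in Lemma \ref{lem:equal}. Define $\theta$ and $\eta$ by
\[
\theta+\theta^{-1}=4ab+2,\qquad \eta+\eta^{-1}=4ab-2.
\]
The three ratios around any triangle of parameters differ from $1$ and have product $1$.

Suppose first that $a+b\neq0$. The possible ratios are $\theta^{\pm1}$ and, if $(a+b)^2=-4a^2b^2$, also $-1$. So there are at most four parameters, and $m\leqslant6$. A triangle forces $\theta$ to have order $3$ or $4$, so $4ab\in\{-3,-2\}$. If $m=6$, then $(a+b)^2=-4a^2b^2$, and the parameters are $u_1$, $\theta u_1$, $\theta^{-1}u_1$ and $-u_1$. The ratio $-\theta$ must then equal $\theta^{-1}$. Hence $ab=-\frac12$, which gives (a).

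Suppose now that $a+b=0$. Each ratio has exactly one of the two types $\theta^{\pm1}$ and $\eta^{\pm1}$. A triangle with $j$ ratios of type $\eta$ gives the following condition:
\[
\begin{array}{c|c|c}
j&\text{relation}&4ab\\ \hline
0&\theta\text{ has order }3&-3\\
1&\eta=\theta^{\pm2}&(-3\pm\sqrt{-7})/2\\
2&\theta=\eta^{\pm2}&5\\
3&\eta\text{ has order }3&1
\end{array}
\]
For $j=2$ we have discarded the root $ab=0$. This proves (b), and it also shows that all triangles have the same $j$.

It remains to exclude four parameters when $a+b=0$. For $j=0$ or $j=3$ they would lie in one coset of the cube roots of unity, which is impossible. For $j=1$ the ratios of type $\eta$ would form a perfect matching, and those of type $\theta$ a cycle of length four. Then $\theta$ would have order $4$ and $4ab=-2$, contrary to the table. For $j=2$ the same argument would make $\eta$ of order $4$ and $4ab=2$, again contrary to the table. So $m\leqslant5$ in this case.
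\end{proof}

\section{Lower bounds given by infinite families}\label{sec:lower}

Nothing in this section depends on Vojta's inequality.

\begin{theorem}\label{thm:golden}
The ring of integers of $\Q(\sqrt5)$ contains infinitely many Diophantine quintuples.
\end{theorem}

\begin{proof}
Let $\varphi=(1+\sqrt5)/2$ and $U=\varphi^{6k+3}$, where $k\geqslant1$. Put
\[
e_1=2U,\quad e_2=2\varphi^2U-2\varphi,\quad e_3=\frac{2U}{\varphi^2}-\frac2\varphi,\quad
e_4=\frac{\varphi^3-U^{-1}}2,\quad e_5=\frac{\varphi^{-3}-U^{-1}}2.
\]
These numbers lie in $\Z[\varphi]$, because $\varphi$ is a unit and $\varphi^3=2\varphi+1\equiv1\pmod2$. Since $U>76$, we have $0<e_5<e_4<e_3<e_1<e_2$. We use the relations
\begin{gather*}
\varphi+\varphi^{-1}=\sqrt5,\qquad \varphi^2+\varphi^{-2}=3,\qquad \varphi^3+\varphi^{-3}=2\sqrt5,\\
\varphi^4+\varphi^2-1=2\varphi^3,\qquad 1-\varphi^{-2}-\varphi^{-4}=2\varphi^{-3}.
\end{gather*}
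They give
\begin{align*}
e_1e_2+1&=(2\varphi U-1)^2,& e_1e_3+1&=(2\varphi^{-1}U-1)^2,\\
e_2e_3+1&=(2U-\sqrt5)^2,& e_4e_5+1&=\tfrac14(\sqrt5-U^{-1})^2,\\
e_1e_4+1&=\varphi^3U,& e_1e_5+1&=\varphi^{-3}U,\\
e_2e_4+1&=\frac{(\varphi^3U-\varphi)^2}{\varphi U},& e_2e_5+1&=\frac{(U-\varphi)^2}{\varphi U},\\
e_3e_4+1&=\frac{(\varphi U-1)^2}{\varphi U},& e_3e_5+1&=\frac{(\varphi^{-2}U+1)^2}{\varphi U}.
\end{align*}
As $U$ is an odd power of $\varphi$, all ten numbers are squares in $\Q(\sqrt5)$, and hence in its ring of integers.
\end{proof}

For $k=1$ this is the quintuple
\[
\{18-8\sqrt5,\ 20-8\sqrt5,\ 30+12\sqrt5,\ 76+34\sqrt5,\ 198+88\sqrt5\}.
\]

Halving the elements of a $D(4)$-tuple in $\OK$ gives a Diophantine tuple in $\OK[1/2]$. The next constructions correspond in this way to the values $ab=-\frac34$ and $ab=-\frac12$ in Proposition \ref{prop:laurent}.

\begin{lemma}\label{lem:three}
Let $a,b,c,x,y\in\OK$ satisfy $ab=-3$, $ac+4=x^2$ and $bc+4=y^2$. Put $d_\pm=a+b+(-c\pm xy)/2$. Then $\{a,b,c,d_+,d_-\}$ is a $D(4)$-quintuple in $\OK$, provided that its five elements are distinct and nonzero.
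\end{lemma}

\begin{proof}
We have $ab+4=1$ and $x^2y^2=-3c^2+4(a+b)c+16$. Expanding gives
\begin{align*}
4(ad_\pm+4)&=(x\pm ay)^2,& 4(bd_\pm+4)&=(y\pm bx)^2,\\
4(cd_\pm+4)&=(c\pm xy)^2,& d_+d_-+4&=(a+b-c)^2.
\end{align*}
The sum and the product of $d_+$ and $d_-$ lie in $\OK$. Hence so do $d_\pm$ and all the square roots.
\end{proof}

\begin{theorem}\label{thm:four}
If $K$ is a number field other than $\Q$ and $\Q(\sqrt{-3})$, then $\OK$ contains infinitely many $D(4)$-quintuples. The ring of integers of $\Q(i,\sqrt2)$ contains infinitely many $D(4)$-sextuples.
\end{theorem}

\begin{proof}
First let $K=\Q(\sqrt{-D})$, where $D\neq3$ is a squarefree positive integer. The Pell equation $p^2-3Dq^2=1$ has infinitely many solutions in positive integers. Lemma \ref{lem:three} with $a=3$, $b=-1$, $x=4p$ and $y=4q\sqrt{-D}$ gives the quintuples
\[
\{3,\ -1,\ 4+16Dq^2,\ -8Dq^2\pm8pq\sqrt{-D}\}.
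\]
For instance, $\{3,-1,20,-8\pm16i\}$ is a $D(4)$-quintuple of Gaussian integers.

Every remaining field $K$ has infinitely many units. Choose a unit $s$ such that the five numbers
\begin{equation}\label{eq:five}
s^2+3,\quad 0,\quad 4s,\quad s^2-2s-3,\quad s^2+2s-3
\end{equation}
have distinct squares. This excludes only finitely many $s$. Put $n=s^2+3\neq0$. Since $\OK/n\OK$ is finite, there are infinitely many units of the form $t=s+nw$ with $w\in\OK$. Set
\[
a=-t,\quad b=\frac3t,\quad x=2+4sw,\quad y=\frac{2s+2(s^2-3)w}t,\quad c=\frac{4-x^2}t.
\]
Then $ac+4=x^2$, and the identity $3x^2+t^2y^2=4(t^2+3)$ gives $bc+4=y^2$.

Regard $a,b,c,d_+,d_-$ as Laurent polynomials in $t$, with $w=(t-s)/n$. Their coefficients of $t$ are $-1/n^2$ times the squares of the numbers \eqref{eq:five}. So these Laurent polynomials are distinct, and none of them is zero. Therefore Lemma \ref{lem:three} applies for all but finitely many of our units $t$. The quintuple obtained contains $-t$, so infinitely many quintuples arise.

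Finally let $K=\Q(i,\sqrt2)$ and $\zeta=(1+i)/\sqrt2$. For $k\geqslant1$ and $j\in\Z/4\Z$ put
\[
a=i+1,\qquad b=i-1,\qquad u_j=i^j(1+\sqrt2)^{2k+1},\qquad X_j=u_j+u_j^{-1},\qquad c_j=2i+X_j.
\]
We have $ab+4=2$, $X_{j+2}=-X_j$ and $X_j^2+X_{j+1}^2=4$. Hence
\begin{align*}
ac_j+4&=(1+i)(u_j+1)^2/u_j,& bc_j+4&=i(1+i)(u_j-1)^2/u_j,\\
c_jc_{j+1}+4&=\tfrac12(X_j+X_{j+1}+2i)^2,& c_jc_{j+2}+4&=-X_j^2.
\end{align*}
All of these are squares in $K$, because $i=\zeta^2$ and $(1+i)(1+\sqrt2)=(1+\zeta)^2$. Writing $u_0=p+q\sqrt2$ with integers $p\geqslant7$ and $q\geqslant5$, we obtain the $D(4)$-sextuples
\begin{equation}\label{eq:six}
\{i\pm1,\ 2i\pm2q\sqrt2,\ 2i(1\pm p)\},
\end{equation}
whose elements are visibly distinct and nonzero.
\end{proof}

\section{An upper bound on the size of a tuple with a large gap}\label{sec:main}

We can now combine Sections \ref{sec:gap} and \ref{sec:laurent}.

\begin{theorem}\label{thm:main}
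Assume Vojta's inequality. For all positive integers $\delta$ and $N$ there is a constant $C$ with the following property. Let $[K:\Q]\leqslant\delta$, and let $a,b,c$ be three elements of a Diophantine $m$-tuple in $\OK[1/N]$ such that
\begin{equation}\label{eq:gap}
h(c)>C\bigl(h(a)+h(b)+\log|\Delta_K|+1\bigr).
\end{equation}
Then $m\leqslant6$, and $m\leqslant4$ if $ab$ is an algebraic integer. More precisely, conclusions \emph{(a)--(c)} of Proposition \ref{prop:laurent} hold for the tuple.
\end{theorem}

\begin{proof}
A tuple with more than seven elements has a subset of seven elements that contains $a$, $b$ and $c$. So it suffices to treat each $m\in\{4,5,6,7\}$ separately.

Suppose that no $C$ works for this $m$. Taking a counterexample for each $C=1,2,\dots$, with $c_1=c$, we get an unbalanced sequence. We may assume that it is generic, with Zariski closure $Y$. By Proposition \ref{prop:gap}, the functions $a,b,c_1,\dots,c_{m-2}$ satisfy the hypotheses of Proposition \ref{prop:laurent}. This rules out $m=7$. For $m\leqslant6$ it shows that one of the alternatives in (a)--(c) holds in the function field of $Y$. Each alternative, including regularity, is given by polynomial equations. It therefore holds at every term of the sequence, which contradicts the choice of the sequence.

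Finally, none of the values of $ab$ in (a) and (b) is an algebraic integer.
\end{proof}

\begin{cor}
Assume Vojta's inequality, and let $K$ be a number field. Each Diophantine pair in $\OK$ lies in only finitely many Diophantine quintuples in $\OK$. For every nonzero $n\in\OK$, each $D(n)$-pair lies in only finitely many $D(n)$-septuples in $\OK$.
\end{cor}

\begin{proof}
For the first statement, Theorem \ref{thm:main} bounds the heights of the other elements, and Northcott's theorem gives finiteness. For the second, divide all elements by $\sqrt n$ and argue in the same way in $K(\sqrt n)$, taking for $N$ the absolute value of the norm of $n$.
\end{proof}

Both bounds in Theorem \ref{thm:main} are attained, whatever the value of $C$. The pair $\{1,3\}$ lies in infinitely many regular quadruples in $\Z$. Halving the sextuples \eqref{eq:six} gives infinitely many Diophantine sextuples in $\Z[\zeta,1/2]$ that contain the pair $\{(i+1)/2,(i-1)/2\}$.

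Without the condition \eqref{eq:gap} there is no bound independent of the degree, since any finite set of nonzero algebraic integers becomes a Diophantine tuple once square roots are adjoined. It remains open to find the largest $m$ for which a single ring $\OK$, or a single ring $\OK[1/N]$, contains infinitely many Diophantine $m$-tuples. Section \ref{sec:lower} shows that these numbers are at least $5$ and $6$, respectively. A natural next step is to extend Proposition \ref{prop:laurent} to tuples of Laurent polynomials with at most one constant element, such as the one behind Theorem \ref{thm:golden}.

\end{document}
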